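\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}^2}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}
\title[The equality case in Pu's inequality]
{The equality case in Pu's inequality for Lipschitz Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lipschitz reversible Finsler metrics on the projective plane which
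give equality in the systolic inequality of Pu and Ivanov. Chaidez and Tanny
conjectured that every such metric is a uniform limit of smooth Zoll metrics.
We prove this conjecture for metrics with strictly convex norms. We also show
that without strict convexity it fails arbitrarily close to the round metric.
The approximation is obtained by applying the curve shortening flow to the
curves dual to the points of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Systolic geometry compares two quantities attached to a closed surface with a
metric: its area and the length of its shortest non-contractible loop. For the
projective plane, the sharp inequality between them was found by Pu \cite{Pu} in
the Riemannian case and by Ivanov \cite{Iv} in the reversible Finsler case. We
call the metrics which give equality \emph{optimal}. The round metric is
optimal, but so is every smooth reversible Zoll metric, and these form an
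infinite-dimensional family.

Both sides of the inequality are continuous under uniform convergence of
metrics, so uniform limits of Zoll metrics are optimal too. The question
addressed here is whether there are any others. Chaidez and Tanny \cite{CT} met
this question in their study of the equality case in Viterbo's inequality for
symmetric convex bodies. Their \emph{Metric Approximation conjecture} states
that every optimal reversible Lipschitz Finsler metric on $\RP$ is a
$C^0$-limit of smooth reversible Zoll metrics. We prove this when the norms are
strictly convex, and give a counterexample when they are allowed not to be.

The difficulty is that the Zoll property does not survive mollification of the
metric. When the geodesics are the straight lines, one can average over the
projective group; this is behind Pogorelov's approximation theorem in Hilbert's
fourth problem \cite{Po}. In our case there is no group, and the geodesics may
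branch and merge. We leave the metric alone and represent each point of the
surface by a curve on an auxiliary sphere, so that distances become areas. We
then smooth all of these curves at once by the curve shortening flow.

Several ingredients have appeared before. Distance functions from the points of
a shortest loop are the main tool of \cite{Iv}. The description of smooth
Finsler surfaces by families of curves and area forms goes back to Busemann; see
\cite{AB}. Hsu \cite{Hsu} and Sabourau \cite{Sa} used the curve shortening flow
to deform smooth projective planes and smooth Zoll metrics. Our initial data
are not smooth, and most of the work goes into controlling the norms, and not
only the distances, at every point.

Section~\ref{sec.2} contains the definitions and Section~\ref{sec.3} the
statements. The counterexample is constructed in Section~\ref{sec.4}. The
positive results are proved in Sections~\ref{sec.5}--\ref{sec.7}. The facts
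about parabolic equations that we use are listed in Appendix~A.

\section{The main objects}\label{sec.2}

\subsection{Notation and assumptions}
By a \emph{Finsler metric} on $\RP$ we mean a continuous function $F$ on the
tangent bundle which is a norm on each tangent plane. In particular, all our
metrics are reversible. We say that $F$ is \emph{smooth} if it is $C^\infty$ off
the zero section and $F^2$ has positive definite fibrewise Hessian there. We
write $F_j\to F$ if $F_j/F\to1$ uniformly.

We lift $F$ to the sphere $S$ which covers $\RP$, and denote the antipodal map
by $\iota(x)=-x$. The distance on $S$ is denoted by $d$, and the dual unit ball
by
$$
K_x=\{\xi\in T_x^*S\mid \xi(a)\leq F(x,a)\text{ for all }a\in T_xS\}.
$$
A \emph{minimiser} is a shortest path in $S$, parameterised with unit speed.
Our positive results are proved under

\begin{assumption}\label{ass}
(i) $F$ is a locally Lipschitz function on the tangent bundle.

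(ii) $F$ is strictly convex: if $a,b\in T_xS$ are unit vectors and
$F(x,a+b)=2$, then $a=b$.
\end{assumption}

The norms need not be differentiable. Condition (ii) is weaker than the strong
convexity considered in \cite{CT}.

\subsection{Systoles}
Let $\sys(F)$ be the least length of a non-contractible loop in $\RP$. Such
loops lift to \emph{symmetric} closed curves $c:\R/2\ell\Z\to S$,
$c(t+\ell)=-c(t)$. Any two symmetric curves have a common pair of antipodal
points.

A \emph{systole} is a symmetric curve of unit speed with $\ell=\sys(F)$. Since
$d(x,-x)\geq\sys(F)$ for all $x$, every arc of a systole of length at most
$\sys(F)$ is a minimiser. In particular, a systole is a Jordan curve. Its two
sides are exchanged by $\iota$, because $\iota$ has no fixed points. We denote
by $\Sys(F)$ the space of systoles modulo shifts of the parameter, with the
uniform topology.

\subsection{Optimal metrics and Zoll metrics}
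The Holmes--Thompson area $\area(F)$ is $1/\pi$ times the symplectic volume of
the bundle of dual unit balls over $\RP$. The Pu--Ivanov inequality \cite{Iv}
reads
\begin{equation}
\area(F)\geq\frac2\pi\sys(F)^2 .
\label{pu}
\end{equation}
It holds for all Finsler metrics in our sense, since these are limits of smooth
ones. We call $F$ \emph{optimal} if \eqref{pu} is an equality.

A smooth metric on $\RP$ is \emph{Zoll} if all its geodesics are simple closed
curves of the same length. Zoll metrics are optimal; see \cite{Iv,Sa,CT}. Any
two points lie on a geodesic, and so
\begin{equation}
\diam(\RP,F)\leq\tfrac12\sys(F)\quad\text{if $F$ is Zoll.}
\label{diam}
\end{equation}

\section{Main results}\label{sec.3}

\subsection{Approximation by Zoll metrics}
\begin{theorem}\label{th1}
Suppose that Assumption~\ref{ass} holds and $F$ is optimal. Then any two points
of $S$ lie on a common systole. Equivalently,
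\begin{equation}
d(x,y)+d(y,-x)=\sys(F)\quad\text{for all }x,y\in S.
\label{anti}
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Suppose that Assumption~\ref{ass} and the identity \eqref{anti} hold. Then there
are smooth reversible Zoll metrics $F_j$ on $\RP$ such that $F_j\to F$.
\end{theorem}

Thus, under Assumption~\ref{ass}, three properties are equivalent: $F$ is
optimal, $F$ satisfies \eqref{anti}, and $F$ is a limit of Zoll metrics. This
proves the Metric Approximation conjecture of \cite{CT} if strict (or strong)
convexity is taken as part of the definition of a Finsler metric.

\subsection{The role of strict convexity}
If arbitrary norms are allowed, the conjecture is false.

\begin{theorem}\label{th3}
Arbitrarily close to the round metric there is an optimal Finsler metric $F$
which satisfies Assumption~\ref{ass}(i) and is not a limit of Zoll metrics.
The space $\Sys(F)$ is not simply connected, and neither is the space of
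$C^1$-smooth systoles of $F$.
\end{theorem}

\begin{remark}
A second conjecture of \cite{CT} asserts that the systoles of an optimal metric
form a space homotopy equivalent to the two-sphere. Theorem~\ref{th3} disproves
it for arbitrary norms; we do not decide it for strictly convex ones. The norms
in our example fail to be differentiable as well as strictly convex. The
approximation problem for differentiable norms which are not strictly convex is
not covered by either of our results.
\end{remark}

\section{Example: a perturbation of the round metric}\label{sec.4}

Here we prove Theorem~\ref{th3}. The metric is defined by a weighted family of
curves, called walls. Length counts the crossings with the walls, and area counts
the crossings between them; cf. \cite{Cos}.

\subsection{The construction}
Let $S$ be the unit sphere, with longitude $t$ and latitude $q$. Fix a small
$\theta>0$. Let $\mu:S\to[0,1]$ be a smooth even function of $q$ which equals
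$0$ within distance $\theta$ of the poles and $1$ at distance at least $2\theta$
from them. Set
$$
F_0(x,a)=\frac14\int_{n\in S,\ n\perp x}\abs{\langle n,a\rangle}\,\mu(n)\,dn,
\qquad L=\frac14\int_S\mu .
$$
By Crofton's formula, the $F_0$-length of a curve $c$ is
$\frac14\int_S\#(c\cap n^\perp)\mu(n)\,dn$. So the walls of $F_0$ are great
circles, of total weight $L$, which cross the equator at an angle of at least
$\theta$. Great circles have $F_0$-length $2L$, and no symmetric curve is
shorter.

Next, let $r,m>0$ and let $\varphi$ be a smooth odd non-decreasing function with
$\varphi(s)=m/2$ for $s\geq r/2$ and $\varphi'\leq2m/r$. Define
$$
Q_\pm=\varphi(q\mp r\cos2t),\qquad F=F_0+\abs{dQ_+}+\abs{dQ_-}.
$$
Since $Q_+\circ\iota=-Q_-$, the metric $F$ descends to $\RP$. It is Lipschitz.
The new walls are the curves $q=\pm r\cos2t+s$, $\abs{s}<r/2$, with the weight
$d\varphi(s)$; each of the two families has total weight $m$. We choose $r$ so
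small that every new wall meets every wall of $F_0$ exactly twice. If $\theta$
and $m/r$ are small, then $F$ is close to the round metric.

\begin{lemma}
One has $\sys(F)=L+2m$, and $F$ is optimal.
\end{lemma}
\begin{proof}
1. A symmetric curve meets the great circle $\cos2t=1$ at two antipodal points.
At one of them $q\leq0$ and so $Q_+=-m/2$; at the other $Q_-=m/2$. In the same
way, on the great circle $\cos2t=-1$ we find points of the curve where
$Q_+=m/2$ and where $Q_-=-m/2$. Thus each of $Q_\pm$ has variation at least $2m$
along the curve, and the length is at least $2L+4m$. Equality holds for the
great circles through the poles.

2. If a norm has the form $\int\abs{\xi(\cdot)}\,d\nu(\xi)$, its dual ball is a
zonoid of area $2\iint\abs{\xi\wedge\xi'}\,d\nu(\xi)d\nu(\xi')$. By the coarea
formula, the Holmes--Thompson area of $S$ is therefore $2/\pi$ times the
integral, over ordered pairs of walls, of the number of their common points.
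Distinct new walls of the same family are disjoint, and two new walls of
different families meet four times. So this integral equals
$$
2L^2+2\cdot2\cdot L\cdot2m+2\cdot4m^2=2(L+2m)^2,
$$
and $\area(F)=\frac2\pi(L+2m)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}
Let $x$ and $y$ be the points of the equator with $t=0$ and $t=\pi/2$. By
rotational symmetry, the walls of $F_0$ which separate $x$ from $y$ have weight
$L/2$. Also, $\abs{Q_\pm(x)-Q_\pm(y)}=m$. The same is true with $-y$ in place of
$y$. Hence
$$
d(x,\pm y)\geq\tfrac12L+2m>\tfrac12\sys(F).
$$
Both sides of \eqref{diam} are continuous in $F$, so $F$ is not a limit of Zoll
metrics.

The same inequality shows that no systole contains both $x$ and $y$. To a
systole $c$ assign the pair of its distances from $x$ and $y$, taken with the
plus sign for points on the left of $c$ and the minus sign for points on the
right. This is a continuous map $\Sys(F)\to\R^2\setminus\{0\}$, which changes
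sign when $c$ is reversed. Its restriction to the circle of oriented great
circles through the poles is odd, and so has odd degree. Thus this circle is
not contractible in $\Sys(F)$. \qed

\section{Auxiliary statements}\label{sec.5}

From now on we normalise $F$ by $\sys(F)=\pi$.

\subsection{Regularity of minimisers}
\begin{lemma}\label{lma.reg}
(i) Let Assumption~\ref{ass}(i) hold. Then along every sufficiently short
minimiser $c$ there is a Lipschitz covector field $\xi(t)\in K_{c(t)}$ with
$\xi(\dot c)=1$ almost everywhere. The admissible length and the Lipschitz
constant depend only on the Lipschitz constant of $F$ and on two-sided bounds
for $F$.

(ii) Let Assumption~\ref{ass} hold. Then all minimisers are $C^1$-smooth, and
their velocities have a common modulus of continuity.
\end{lemma}
\begin{proof}
(i) A short minimiser lies in one of finitely many fixed charts. Clarke's
Euler--Lagrange inclusion \cite{Cl1} states that for a Lipschitz minimiser of a
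locally Lipschitz Lagrangian $F$ there is an absolutely continuous $\xi$ such
that $(\dot\xi,\xi)$ belongs almost everywhere to the generalised gradient of
$F$ at $(c,\dot c)$. This bounds $\dot\xi$. Since $F$ is convex in the velocity,
$\xi$ is a subgradient of $F(c,\cdot)$ at $\dot c$; see
\cite[Proposition~2.5.3]{Cl2}.

(ii) By strict convexity, for $\xi\in\partial K_x$ there is exactly one unit
vector $a$ with $\xi(a)=1$. By compactness, it is a uniformly continuous function
of $(x,\xi)$. Now apply (i).
\end{proof}

In particular, under Assumption~\ref{ass} minimisers have no corners, and a
uniformly convergent sequence of minimisers converges in $C^1$.

\subsection{Unimodal functions}
We call a continuous function $g$ on a circle \emph{unimodal} if, for each
$\lambda\in\R$, the function $g-\lambda$ changes sign at most twice.
Equivalently, $g$ is monotone on both arcs between a point of minimum and a point
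of maximum. The total variation of such a function is $2(\max g-\min g)$.
Uniform limits of unimodal functions are unimodal.

\begin{lemma}\label{lma.uni}
Let $\gamma$ be a systole and let $D\subset S$ be a closed disc bounded by
$\gamma$. Any two points of $D$ are joined by a minimiser in $D$. For
$x,y\in D$, the function $G=d(\cdot,y)-d(\cdot,x)$ is unimodal on $\gamma$.
\end{lemma}
\begin{proof}
The part of a minimiser between its first and last points on $\gamma$ can be
replaced by an arc of $\gamma$. This gives the first claim. By the triangle
inequality, $G$ does not decrease along a minimiser going to $x$ and does not
increase along a minimiser going to $y$. So the sets $D\cap\{G>\lambda\}$ and
$D\cap\{G<\lambda\}$ are path connected. Being disjoint, they cannot contain
interlacing pairs of points of $\partial D$.
\end{proof}

\subsection{The flow of symmetric graphs}
Let $\Sigma\subset\R^3$ be a second copy of the unit sphere, with longitude $p$
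and height $h\in[-1,1]$. Its area element is $dp\,dh$; we write $\abs{E}$ for the
area of a set. By a \emph{symmetric graph} we mean a curve $\{h=v(p)\}$, where
$v$ is smooth, $\abs{v}<1$ and $v(p+\pi)=-v(p)$. We associate with it the region
$E=\{h<v(p)\}$.

\begin{lemma}\label{lma.flow}
(i) Under the curve shortening flow, a symmetric graph remains a symmetric graph
for all $t>0$.

(ii) The regions associated with two such flows satisfy
$$
\abs{E(t)\triangle E'(t)}\leq e^t\abs{E(0)\triangle E'(0)}.
$$

(iii) Every sequence of such flows has a subsequence which converges smoothly,
locally uniformly in $t>0$, to a flow of embedded symmetric curves.
\end{lemma}
\begin{proof}
1. By (A1), the flow exists for all time. A great circle through the poles is
stationary and initially meets the curve at two points. The number of common
points cannot fall below two, so by (A3) there are always exactly two, and the
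intersections are transversal. In particular, the curve never reaches a pole,
where it would be tangent to one of these circles. This proves (i).

2. Interpolate linearly between the two initial functions $v$. By
\eqref{lin}, the normal variation $w$ of the resulting family of flows satisfies
$\frac d{dt}\int\abs{w}\,ds\leq\int\abs{w}\,ds$. Integration over the parameter
gives (ii).

3. Let us bound the length $\ell(t)$ of the curve. Write $h=\sin\vartheta$, and
let $\phi\in(-\frac\pi2,\frac\pi2)$ be the angle between the curve and the
eastward direction. Then
$$
d\vartheta=\sin\phi\,ds,\qquad \cos\vartheta\,dp=\cos\phi\,ds,\qquad
k\,ds=d\phi+\sin\vartheta\,dp,
$$
where $k$ is the curvature with respect to the upward normal. For
$\Psi(t)=\int_{E(t)}\vartheta\,dp\,dh$ we get
$$
\Psi'=\int\vartheta k\,ds=-\int\phi\sin\phi\,ds+\int\vartheta\sin\vartheta\,dp .
$$
The function $\phi\sin\phi+\cos\phi$ takes values in $[1,\frac\pi2]$. Hence
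$$
\ell\leq\int(\phi\sin\phi+\cos\phi)\,ds
=-\Psi'+\int(\vartheta\sin\vartheta+\cos\vartheta)\,dp\leq-\Psi'+\pi^2 .
$$
Since $\abs{\Psi}\leq2\pi^2$ and $\ell$ is non-increasing, we obtain
$\ell(t)\leq\pi^2+4\pi^2/t$. Also $\ell(t)\geq2\pi$, as the curve is symmetric.

4. Fix $\tau>0$. As $\ell'=-\int k^2ds$, each flow satisfies
$\int k^2ds\leq C(\tau)$ at some time in $[\tau/3,2\tau/3]$. By (A2), a
subsequence converges smoothly on an open subinterval of $(0,\tau)$ to a flow of
immersed curves. A $C^1$-limit of embedded circles in $\Sigma$ has no transversal
self-intersections and is not multiply covered. By (A3), the limit is therefore
embedded at some time before $\tau$. By (A1), it continues for all later times,
and so does the convergence. A diagonal argument with $\tau\to0$ gives (iii).
\end{proof}

\subsection{Zoll metrics from families of curves}
Let $f:S\times\Sigma\to\R$ be odd in each variable and smooth near its compact
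zero set $M$. Suppose that for each $x$ the set $\Gamma_x=\{z\mid f(x,z)=0\}$ is
an embedded circle on which $d_zf\not=0$. Orient $\Gamma_x$ so that $f>0$ on its
right. Define functions $w,U:\Gamma_x\to T_x^*S$ by
\begin{equation}
w=\frac{d_xf}{\abs{d_zf}},\qquad \frac{dU}{ds}=w,\qquad U(-z)=-U(z).
\label{U}
\end{equation}
Thus $w(a)$ is the normal velocity of $\Gamma_x$ when $x$ moves with velocity
$a$. It is odd, and so has a unique odd primitive. The following lemma is a
version of the construction in \cite{AB}.

\begin{lemma}\label{lma.zoll}
Suppose that for all $x\in S$ and all non-zero $a\in T_xS$ the function $w(a)$
has exactly two zeros on $\Gamma_x$, both simple. Then
$\wt F(x,a)=\max_{\Gamma_x}U(a)$ defines a smooth reversible Zoll metric on
$\RP$.
\end{lemma}
\begin{proof}
1. Since no $w(a)$ has a multiple zero, $w\wedge w_s\not=0$. So the closed curve
$U$ in $T_x^*S$ has non-vanishing curvature, and its tangent is parallel to any
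given line exactly twice. Thus it is a convex curve of positive curvature,
symmetric about the origin. It follows that $\wt F$ is a smooth reversible
metric on $S$ and that $U$ identifies $M$ with its unit cotangent bundle.
Replacing $x$ by $-x$ changes both the sign of $f$ and the orientation of
$\Gamma_x$. So $U_{-x}(\iota_*a)=U_x(a)$, and $\wt F$ descends to $\RP$.

2. Let $\alpha=U\,dx$ be the canonical 1-form on $M$ and let $\Omega$ be the
pull-back to $M$ of the area form of $\Sigma$. Let $T$ be the unit vector field
along the circles $\Gamma_x$. By \eqref{U}, for a suitable orientation of
$\Sigma$ we have $i(T)d\alpha=w\,dx=i(T)\Omega$. Hence the closed form
$d\alpha-\Omega$ is a pull-back from $S$. It changes sign under $z\mapsto-z$, and
so it vanishes.

3. Since $d_xf\not=0$ on $M$, the projection $M\to\Sigma$ is a submersion, and so
a fibre bundle. Its fibres are connected, because $M$ is connected and $\Sigma$
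is simply connected. As $d\alpha=\Omega$, these fibres are the orbits of the
geodesic flow. Thus the geodesics are the simple closed symmetric curves
$\{x\mid f(x,z)=0\}$. By Stokes' formula, they all have the same length.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec.6}

\subsection{Systoles in every direction}
\begin{lemma}\label{lma.dir}
Under the hypotheses of Theorem~\ref{th1}, every unit vector is the velocity of
a systole.
\end{lemma}
\begin{proof}
1. Suppose not, and work on $\RP$. By Lemma~\ref{lma.reg}, the velocities of
systoles form a closed set. So there are a closed disc $B$ and a smooth
non-vanishing vector field $a$ near $B$ which is nowhere tangent to a systole in
$B$. Take a non-zero smooth function $\chi\geq0$ supported in $B$. For small
$\eps>0$, modify $F$ over $B$ by setting
$$
F_\eps(x,b)=\min_{\lambda\in\R}
\bigl\{F(x,b-\lambda a)+\abs{\lambda}(F(x,a)-\eps\chi(x))\bigr\}.
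$$
These metrics are uniformly Lipschitz, $F_\eps\to F$, and their dual balls are
$$
K_x^\eps=\{\xi\in K_x\mid\abs{\xi(a)}\leq F(x,a)-\eps\chi(x)\}.
$$
Hence $\area(F_\eps)<\area(F)$, and \eqref{pu} gives $\sys(F_\eps)<\pi$.

2. Let $c_\eps$ be a systole of $F_\eps$. Then
$F_\eps(\dot c_\eps)<F(\dot c_\eps)$ on a set of positive measure. After a shift
of the parameter, Lemma~\ref{lma.reg}(i) gives covector fields $\xi_\eps$ on a
fixed interval around $0$ such that, at $t=0$,
$$
\xi_\eps(\dot c_\eps)=F_\eps(\dot c_\eps)<F(\dot c_\eps).
$$
So $x=c_\eps(0)\in B$, and $\xi_\eps(0)$ maximises a linear function on
$K_x^\eps$ but not on $K_x$. By convexity, this forces
$\abs{\xi_\eps(0)(a)}=F(x,a)-\eps\chi(x)$.

3. Along a sequence $\eps\to0$, the curves $c_\eps$ converge uniformly to a
systole $c$ of $F$, and $\xi_\eps\to\xi$ uniformly. The velocities converge
weakly, so $\xi(\dot c)=1$ almost everywhere, and then everywhere by continuity.
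At $t=0$ we also have $\abs{\xi(a)}=F(a)$. By strict convexity, $\dot c(0)$ is
parallel to $a$. This is a contradiction.
\end{proof}

\subsection{Minimisers to antipodal points}
Any two points $x,y$ lie on systoles, and these meet at some points $\pm z$. The
two paths from $x$ to $y$ along these systoles, through $z$ and through $-z$, have
total length $2\pi$. Hence $d(x,y)\leq\pi$.

\begin{lemma}\label{lma.opp}
Suppose that no systole contains both $x$ and $y$. Then there are minimisers
from $y$ to $x$ and from $y$ to $-x$ with opposite initial velocities.
\end{lemma}
\begin{proof}
1. Consider the velocities at $y$ of the systoles which have $x$ on their left,
and of those which have $x$ on their right. These two sets are closed and
opposite to each other. By Lemma~\ref{lma.dir} they cover the unit circle, and so
they intersect. Thus there are systoles $c_1,c_2$ with $c_i(0)=y$ and a common
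velocity $\dot c_i(0)=a$, such that $x$ is on the left of $c_1$ and on the right
of $c_2$. For $-x$ the sides are exchanged.

2. There is a minimiser $m_+$ from $y$ to $x$ with initial velocity $a$ or $-a$.
Indeed, a minimiser with any other initial velocity starts either on the left of
both $c_i$ or on the right of both. So it meets one of them again, and we can
replace its initial part by an arc of this systole. In the same way we find a
minimiser $m_-$ from $y$ to $-x$ with initial velocity $a$ or $-a$.

3. Suppose that the two initial velocities coincide; we may assume that both
equal $a$. We claim that $m_\pm$ do not meet the arcs $c_i([-\pi,0))$. A common
point would have the form $m_\pm(s)=c_i(-s)$. Here $s<\pi$, since $d\leq\pi$ and
$\pm x\notin c_i$. In the minimiser $c_i|_{[-s,\pi-s]}$, replace the part over
$[-s,0]$ by the reverse of $m_\pm|_{[0,s]}$. This gives a minimiser with a corner
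at $y$, which is impossible.

For small $s$, join $m_+(s)$ to $m_-(s)$ by a segment in a chart. We obtain a
path $\sigma$ from $x$ to $-x$ which avoids the cycle
$\lambda_-=c_1|_{[-\pi,0]}-c_2|_{[-\pi,0]}$. The path $\iota\circ\sigma$ joins
the same points and avoids $\lambda_+=c_1|_{[0,\pi]}-c_2|_{[0,\pi]}$. On the
sphere, the intersection number of a path with a cycle depends only on the
endpoints of the path. Hence $\sigma$ has intersection number zero with
$\lambda_++\lambda_-=c_1-c_2$. By step~1 this number is $\pm2$, a contradiction.
\end{proof}

\subsection{The rest of the proof}
Fix $x$ and set $e(y)=d(x,y)+d(y,-x)-\pi\geq0$. By Lemma~\ref{lma.dir},
$e(x)=0$. Let $c$ be a minimiser starting at $x$, and let $c(t)$ be an interior
point with $e(c(t))>0$. Since minimisers have no corners, every minimiser from
$c(t)$ to $x$ has initial velocity $-\dot c(t)$. By Lemma~\ref{lma.opp}, some
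minimiser from $c(t)$ to $-x$ has initial velocity $\dot c(t)$. Therefore
$$
d(c(t+s),-x)\leq d(c(t),-x)-s+o(s),\qquad s\to+0.
$$
So the Lipschitz function $e\circ c$ has non-positive derivative almost
everywhere on the set where it is positive. It follows that $e\circ c=0$, which
proves \eqref{anti}. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec.7}

\subsection{The dual curves}
By \eqref{anti}, a minimiser from $x$ to $y$ followed by a minimiser from $y$ to
$-x$ is half of a systole. It has no corners. Hence, for $y\not=\pm x$, all
minimisers from $x$ to $y$ have the same terminal velocity, and likewise the same
initial velocity. By Lemma~\ref{lma.reg}, these depend continuously on $x,y$.

Fix a systole $\gamma:\R/2\pi\Z\to S$ and a closed disc $D$ bounded by it. Set
$$
u(x,p)=d(\gamma(p),x),\qquad x\in D;
$$
by \eqref{anti}, $u(x,p+\pi)=\pi-u(x,p)$. For $x\in\Int D$, let $b(x,p)$ and
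$V(x,p)$ be the initial and the terminal velocity of the minimisers from
$\gamma(p)$ to $x$. Then $V(x,p+\pi)=-V(x,p)$. By Lemma~\ref{lma.uni}, $b(x,p)$
points into $D$ or is tangent to $\gamma$. For a unit vector $b$ at $\gamma(p)$,
let
$$
J(p,b)=\{-\xi(\dot\gamma(p))\mid\xi\in K_{\gamma(p)},\ \xi(b)=1\}.
$$
This is a non-empty closed interval, upper semicontinuous in $(p,b)$. We have
$J(p,\pm\dot\gamma(p))=\{\mp1\}$, and by strict convexity $J(p,b)\subset(-1,1)$
for all other $b$. Wherever the derivatives exist,
\begin{equation}
d_xu\in K_x,\qquad d_xu\,(V(x,p))=1,\qquad \partial_pu\in J(p,b(x,p)).
\label{der}
\end{equation}
Only the last relation needs comment. Let $m$ be a minimiser from $\gamma(p)$ to
$x$. Comparing the distances from $x$ to $\gamma(p+\lambda s)$ and to $m(s)$ as
$s\to+0$, we get $\abs{1+\lambda\,\partial_pu}\leq F(b-\lambda\dot\gamma)$ for
all $\lambda\in\R$. Since also $\abs{\partial_pu}\leq1$, there is
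$\xi\in K_{\gamma(p)}$ with $\xi(b)=1$ and $\xi(\dot\gamma)=-\partial_pu$.

To $x\in D$ we assign the measurable set
$$
E_x=\{(p,h)\in\Sigma\mid h<\partial_pu(x,p)\}.
$$
The area $\abs{E_x\triangle E_y}$ is the total variation of
$u(x,\cdot)-u(y,\cdot)$. By Lemma~\ref{lma.uni}, it is at most $4d(x,y)$.

Let $u^\kappa$ be the convolution of $u$, in the variable $p$, with the heat
kernel at time $\kappa>0$. Then $\{h=\partial_pu^\kappa(x,p)\}$ is a symmetric
graph; let $\Gamma_x^\kappa(t)$ be its flow. As $\kappa\to0$, the initial regions
converge to $E_x$ in area. By Lemma~\ref{lma.flow}(ii),(iii), for $t>0$ the flows
converge smoothly to a flow $\Gamma_x(t)$ of embedded curves, bounding regions
$E_x(t)$. The same lemma shows that
\begin{itemize}
\item for $t>0$, the curve $\Gamma_x(t)$ depends continuously on $(x,t)$ in the
$C^\infty$ topology;
\item $\abs{E_y(t)\triangle E_x}\to0$ as $y\to x$ and $t\to0$.
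\end{itemize}

If $x=\gamma(p_0)$, then $E_x$ is the hemisphere $p_0<p<p_0+\pi$. It is a limit
of hemispheres bounded by symmetric graphs, and these are stationary. So
$E_x(t)=E_x$, and $E_{-x}(t)$ is the opposite hemisphere. We can therefore extend
the family continuously from $D$ to $S$ by declaring $E_{-x}(t)$ to be the
complement of $E_x(t)$.

\subsection{The derivative of the family}
Let $f(x,z,t)$ be the signed distance from $z$ to $\Gamma_x(t)$, positive in
$E_x(t)$. It is odd in $x$ and in $z$. Define $f^\kappa$ in the same way on $D$,
and extend it as an odd function to $S\setminus\gamma$.

Call $\pm y$, where $y\in\Int D$, \emph{regular} if $u(\cdot,p)$ is
differentiable at $y$ for almost all $p$. Almost all points are regular, by the
theorems of Rademacher and Fubini. At a regular point, the Lipschitz map
$y\mapsto u^\kappa(y,\cdot)$ is differentiable with values in any space $C^n$.
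So $f^\kappa$ defines functions $w_y^\kappa$ and $U_y^\kappa$ on
$\Gamma_y^\kappa(t)$ by \eqref{U}. For $y\in\Int D$, at $t=0$ we have
$w_y^\kappa\,ds=d_y\partial_pu^\kappa\,dp$, that is, $U_y^\kappa=d_yu^\kappa$.
Moreover, $U^\kappa_{-y}(\iota_*a)=U^\kappa_y(a)$.

By \eqref{lin} and \eqref{comm}, for $U=U_y^\kappa$ the function
$U_t-U_{ss}-U$ is constant along the curve. It is also odd, and so
\begin{equation}
U_t=U_{ss}+U.
\label{heat}
\end{equation}
By Lemma~\ref{lma.uni} and (A4), the initial value of $U(a)$ is a limit of
unimodal difference quotients. By (A4), \eqref{der} and the maximum principle,
$U(a)$ is unimodal for all $t$, and $\abs{U(a)}\leq e^tF(a)$. In particular,
\begin{equation}
\int\abs{U_s(a)}\,ds\leq4e^tF(a).
\label{var}
\end{equation}

By Lemma~\ref{lma.flow}(iii) and interior parabolic estimates, all derivatives of
$U_y^\kappa$ are bounded uniformly in $y$ and $\kappa$, locally uniformly in
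$t>0$. Near the curve, $d_yf^\kappa$ is the composition of $w_y^\kappa$ with the
nearest point projection. Consequently, for each $t>0$ and near the zero set of
$f$, the function $f$ and all its derivatives in $z$ are Lipschitz in $x$, and
\begin{equation}
d_xf^\kappa\to d_xf\quad\text{weakly as }\kappa\to0.
\label{weak}
\end{equation}
(This holds first on each of the discs $\pm D$, and then on $S$ because $f$ is
continuous across $\gamma$.)

We identify functions on nearby curves by the nearest point projection, and
nearby cotangent spaces by a chart. For regular $y$, let $\mathcal U_y$ be the
set of limit points of $U_y^\kappa$ as $\kappa\to0$, in the topology of smooth
convergence on compact subsets of $\{t>0\}$. For any $x\in S$, let
$\mathcal C_x$ be the closed convex hull of the set of all limits of sequences
$U_j\in\mathcal U_{y_j}$ with $y_j\to x$. Then $\mathcal C_x$ is a compact set of
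odd $T_x^*S$-valued functions on the flow $\Gamma_x(t)$, $t>0$. All of them
satisfy \eqref{heat} and \eqref{var}.

Convex combinations of unimodal functions need not be unimodal. The next lemma
overcomes this: for small $t$, all elements of $\mathcal C_x$ nearly attain their
maximum at the same point.

\subsection{A lower bound}
\begin{lemma}\label{lma.low}
For every $\eps>0$ there is $t_\eps>0$ with the following property. If
$0<t<t_\eps$ and $a\in T_xS$ is a unit vector, then there is $z\in\Gamma_x(t)$
such that
$$
U(z,t)(a)\geq1-2\eps\quad\text{for all }U\in\mathcal C_x.
$$
\end{lemma}
\begin{proof}
1. We may assume $\eps<1/2$. Fix $(x,a)$. In steps 2 and 3 we find a
neighbourhood $O$ of $(x,a)$ in the unit tangent bundle of $S$ and connected open
sets $W\Subset W'\subset\Sigma$ such that:
\begin{itemize}
\item[(a)] both $W\cap E_x$ and $W\setminus E_x$ have positive area;
\item[(b)] if $(y,a')\in O$, $y$ is regular and $\kappa$ is small enough
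(depending on $y$), then $U_y^\kappa(a')\geq1-\eps$ on
$\Gamma_y^\kappa(0)\cap W'$.
\end{itemize}
By symmetry we may assume $x\in D$. Since $\eps$ is arbitrary and
$U_y^\kappa\in K_y$ at $t=0$, it suffices to treat a dense set of directions $a$
at each $x$.

We will use the following consequence of \eqref{der}. Fix a regular
$y\in\Int D$, and let $\kappa\to0$ and $p_\kappa\to p$. Then the limit points of
$\partial_pu^\kappa(y,p_\kappa)$ lie in $J(p,b(y,p))$, because these sets are
convex and upper semicontinuous in $p$. Also,
$d_yu^\kappa(y,p_\kappa)(V(y,p))\to1$, because $V$ is continuous. So to obtain
(b) for $y\in\Int D$, we only need to arrange that $\overline{W'}$ avoids the
poles and that $V(y,p)$ is close to $a$ whenever
\begin{equation}
(p,h)\in\overline{W'}\quad\text{for some }h\in J(p,b(y,p)).
\label{inc}
\end{equation}

2. Let $x\in\Int D$. The map $p\mapsto V(x,p)$ is continuous and odd, so it is
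onto the unit circle. Suppose that $b(x,p)=\pm\dot\gamma(p)$ on some interval.
Then $\partial_pu=\mp1$ there, so an arc of $\gamma$ in this interval followed
by a minimiser to $x$ is a minimiser. Hence $V(x,\cdot)$ is constant on the
interval. It follows that the directions
$$
a=V(x,p_0)\quad\text{with}\quad b(x,p_0)\not=\pm\dot\gamma(p_0)
$$
are dense. For such $a$, take $W=\{\abs{p-p_0}<\theta,\ \abs{h}<1-\theta\}$ with
$\theta$ small, and take $W'$ slightly larger. Then (a) follows from \eqref{der}
and $J(p_0,b(x,p_0))\subset(-1,1)$, and (b) follows from the continuity of $V$.

3. Let $x=\gamma(p_0)$, and let $a$ be transversal to $\gamma$. Since $U$ is odd,
we may assume that $a$ points into $D$. Choose $h_0\in J(p_0,a)\subset(-1,1)$,
and let $W,W'$ be small discs centred at $(p_0,h_0)$. This point lies on the
boundary of the hemisphere $E_x$, which gives (a).

Suppose that $h_0\in J(p_0,b)$, where $b$ is a unit vector which does not point
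out of $D$. We claim that $b=a$. Since $\abs{h_0}<1$, the vector $b$ is
transversal to $\gamma$. There are $\xi_a,\xi_b\in K_x$ which agree on
$\dot\gamma(p_0)$ and satisfy $\xi_a(a)=\xi_b(b)=1$. The difference
$\xi_a-\xi_b$ is non-negative on $a$ and non-positive on $b$. As $a$ and $b$ are
on the same side of $\gamma$, we get $\xi_a=\xi_b$. Then $a=b$ by strict
convexity.

By upper semicontinuity of $J$, if $W'$ is small, then \eqref{inc} forces
$b(y,p)$ to be close to $a$. Now the minimiser from $\gamma(p)$ to $y$ is part of
a systole. By Lemma~\ref{lma.reg}(ii), $V(y,p)$ is close to $a$ if $y\in\Int D$
is near $x$, and close to $\iota_*a$ if $y\in\Int D$ is near $-x$. Since
$U^\kappa_{-y}\circ\iota_*=U^\kappa_y$, this proves (b) on both sides of
$\gamma$, with the same set $W'$.

4. By (b), there is a constant $C$, depending only on $W$ and $W'$, such that for
all $z_0\in W$ the inequality
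\begin{equation}
e^{-t}U_y^\kappa(z,t)(a')\geq1-\eps-C\bigl(1-e^{-t}\langle z,z_0\rangle\bigr),
\qquad z\in\Gamma_y^\kappa(t),
\label{bar}
\end{equation}
holds at $t=0$. By \eqref{heat} and \eqref{comm}, both sides solve the equation
$g_t=g_{ss}$. So \eqref{bar} holds for all $t$. Take $z=z_0$, and pass to limits
and convex combinations. For $t\leq\eps/C$, $(y,a')\in O$ and
$U\in\mathcal C_y$ we obtain
$$
U(a')\geq1-2\eps\quad\text{on }\Gamma_y(t)\cap W.
$$
For $y$ near $x$ and small $t$, property (a) holds with $E_y(t)$ in place of
$E_x$, and so $\Gamma_y(t)\cap W$ is not empty. This proves the lemma near
$(x,a)$. It remains to use the compactness of the unit tangent bundle.
\end{proof}

\begin{lemma}\label{lma.two}
Let $U\in\mathcal C_x$ and let $a\in T_xS$ be a unit vector. Then for every
$t>0$ the function $U_s(a)$ has exactly two zeros on $\Gamma_x(t)$, both simple.
For $t<t_\eps$,
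\begin{equation}
1-2\eps\leq\max_{\Gamma_x(t)}U(a)\leq e^t.
\label{two}
\end{equation}
\end{lemma}
\begin{proof}
1. The bounds \eqref{two} follow from Lemma~\ref{lma.low} and \eqref{var},
because $U$ is odd.

2. Let $\tau<t_\eps$, and let $z\in\Gamma_x(\tau)$ be given by
Lemma~\ref{lma.low}. On each of the two arcs from $-z$ to $z$, the function
$U(a)$ has increment at least $2(1-2\eps)$ and variation at most $2e^\tau$. So
its negative variation there is at most $e^\tau-1+2\eps$. Hence, at time $\tau$,
it is within $e^\tau-1+2\eps$ of a unimodal function, namely its running maximum
along the two arcs, truncated at its value at $z$. By (A4) and the maximum
principle, at any time $t>\tau$ it is within $e^t(e^\tau-1+2\eps)$ of a unimodal
function. Letting $\tau\to0$ and $\eps\to0$, we see that $U(a)$ is unimodal for
every $t>0$.

3. The function $U_s(a)$ is a non-zero solution of \eqref{lin}, and it changes
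sign exactly twice. By (A4), all its zeros are simple except at a discrete set
of times. So at all other times it has exactly two zeros. Thus the number of
zeros never drops, and by (A4) a multiple zero never occurs.
\end{proof}

\subsection{The rest of the proof}
Fix $\eps>0$ and $0<\delta<\min\{\eps,t_\eps\}$. Let $\rho_\eta$ be a smooth
probability density on $SO(3)$, supported within distance $\eta$ of the
identity. Set
$$
f_\eta(x,z)=\int_{SO(3)}f(Rx,z,\delta)\,\rho_\eta(R)\,dR .
$$
This function is odd in each variable. For small $\eta$, it is smooth near its
zero set, and $\{z\mid f_\eta(x,z)=0\}$ is a regular level curve which is
$C^\infty$-close to $\Gamma_x(\delta)$. Let $U_{\eta,x}$ be the function defined
on this curve by \eqref{U}.

Let $\eta_j\to0$ and $x_j\to x$. We claim that a subsequence of
$U_{\eta_j,x_j}$ converges smoothly to $U(\cdot,\delta)$ for some
$U\in\mathcal C_x$. Indeed, $\abs{d_zf_{\eta_j}}\to1$ smoothly. By \eqref{weak},
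up to an error which tends to zero with $1/j$, the function $U_{\eta_j,x_j}$ is
the limit as $\kappa\to0$ of an average of $U_y^\kappa(\cdot,\delta)$ over regular
points $y$ within distance $O(\eta_j)$ of $x_j$. Take a closed convex
neighbourhood of the compact set $\{U(\cdot,\delta)\mid U\in\mathcal C_x\}$. By
the definition of $\mathcal C_x$, for every regular $y$ near $x$ it contains
$U_y^\kappa(\cdot,\delta)$ for all sufficiently small $\kappa$. By dominated
convergence, it contains the limit of the averages. This proves the claim.

Having exactly two zeros, both simple, is a $C^1$-open condition. So the claim,
Lemma~\ref{lma.two} and the compactness of the unit tangent bundle show that,
for small $\eta$, the function $f_\eta$ satisfies the hypothesis of
Lemma~\ref{lma.zoll}. By \eqref{two}, the resulting smooth Zoll metric $\wt F$
satisfies
$$
(1-3\eps)F\leq\wt F\leq(e^\eps+\eps)F .
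$$
Since $\eps$ is arbitrary, Theorem~\ref{th2} follows. \qed

\section*{Appendix A: Curve shortening and zeros of parabolic equations}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

A closed curve on the unit sphere $\Sigma\subset\R^3$ moves by the curve
shortening flow if its normal velocity equals its geodesic curvature $k$. We
denote arc length by $s$, and take derivatives in $t$ along the normal
trajectories. Then
\begin{equation}
z_t=z_{ss}+z,\qquad \partial_t(ds)=-k^2ds,\qquad
\partial_t\partial_s=\partial_s\partial_t+k^2\partial_s,
\label{comm}
\end{equation}
where $z\in\R^3$ is the position vector. The normal variation $w$ of a family of
flows satisfies
\begin{equation}
w_t=w_{ss}+(k^2+1)w.
\label{lin}
\end{equation}
We use the following known results.

\medskip
\noindent(A1) \cite{Ga,Gr}. A smooth embedded curve remains smooth and embedded,
and its flow exists for all time unless it shrinks to a point. A symmetric curve
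remains symmetric, and so cannot shrink to a point. On compact time intervals,
the flow depends smoothly on the initial curve.

\medskip
\noindent(A2) \cite{An1}. Suppose that an immersed curve satisfies
$\int k^2ds\leq C$ and has length in $[1/C,C]$. Then its flow exists for a time
$T(C)>0$. On compact subintervals of $(0,T(C))$, the curvature and its
derivatives have bounds which do not depend on the curve.

\medskip
\noindent(A3) \cite{An2}. For two distinct flows, the number of intersections is
finite at positive times, does not increase, and drops at each tangency. The same
is true of the self-intersections of a flow which is not multiply covered. In
particular, tangencies occur only at a discrete set of times.

\medskip
\noindent(A4) \cite{An0}. Let $g$ be a non-zero solution of a linear homogeneous
second order parabolic equation on a circle, with smooth coefficients. At
positive times the number of zeros of $g$ is finite, does not increase, and drops
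at each multiple zero. The number of sign changes does not increase, starting
from the initial time. Applied to $g-\lambda$, this shows that the equation
$g_t=g_{ss}$ preserves unimodality, on a fixed or on a moving curve.

\begin{thebibliography}{99}

\bibitem{AB} J.~C.~\'Alvarez Paiva, G.~Berck,
\emph{Finsler surfaces with prescribed geodesics}, arXiv:1002.0243.

\bibitem{An0} S.~Angenent,
\emph{The zero set of a solution of a parabolic equation},
J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{An1} S.~Angenent,
\emph{Parabolic equations for curves on surfaces. I. Curves with $p$-integrable
curvature}, Ann. of Math. \textbf{132} (1990), 451--483.

\bibitem{An2} S.~Angenent,
\emph{Parabolic equations for curves on surfaces. II. Intersections, blow-up and
generalized solutions}, Ann. of Math. \textbf{133} (1991), 171--215.

\bibitem{CT} J.~Chaidez, S.~Tanny,
\emph{The Pu inequality and the Viterbo conjecture with finite symmetry},
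arXiv:2610.31906.

\bibitem{Cl1} F.~H.~Clarke,
\emph{The Euler--Lagrange differential inclusion},
J. Differential Equations \textbf{19} (1975), 80--90.

\bibitem{Cl2} F.~H.~Clarke,
\emph{Optimization and nonsmooth analysis}, Wiley, 1983.

\bibitem{Cos} M.~Cossarini,
\emph{Discrete surfaces with length and area and minimal fillings of the circle},
PhD thesis, IMPA, 2018.

\bibitem{Ga} M.~Gage,
\emph{Curve shortening on surfaces},
Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990), 229--256.

\bibitem{Gr} M.~Grayson,
\emph{Shortening embedded curves}, Ann. of Math. \textbf{129} (1989), 71--111.

\bibitem{Hsu} Y.-W.~Hsu,
\emph{Curve shortening flow and smooth projective planes},
Comm. Anal. Geom. \textbf{27} (2019).

\bibitem{Iv} S.~Ivanov,
\emph{Filling minimality of Finslerian 2-discs},
Proc. Steklov Inst. Math. \textbf{273} (2011), 176--190.

\bibitem{Po} A.~V.~Pogorelov,
\emph{Hilbert's fourth problem}, Winston \& Sons, 1979.

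\bibitem{Pu} P.~M.~Pu,
\emph{Some inequalities in certain nonorientable Riemannian manifolds},
Pacific J. Math. \textbf{2} (1952), 55--71.

\bibitem{Sa} S.~Sabourau,
\emph{Strong deformation retraction of the space of Zoll Finsler projective
planes}, J. Symplectic Geom. \textbf{17} (2019).

\end{thebibliography}
\end{document}
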